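\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OG}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OA}{\OG_{\mathbb A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\spin}{\operatorname{spin}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\B}[1]{$\mathbf{#1}$:}

\begin{document}

\title[Moduli of elliptic $K3$ surfaces]{Components of the moduli of elliptic $K3$ surfaces via reflections and class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada determined by computer the combinatorial types for which the moduli of elliptic $K3$ surfaces is disconnected. We derive this classification by hand from the earlier list of types. The non-extremal case needs only reflections and Hilbert reciprocity, and the extremal case follows from a class number formula. One of the $196$ entries of Shimada's tables has to be deleted.
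\end{abstract}

\maketitle

\section{Introduction}

The moduli space of complex elliptic $K3$ surfaces with a zero section is stratified by two invariants. One is the $ADE$-configuration $\Phi$ of the fiber components that miss the zero section. The other is the torsion part $A$ of the Mordell--Weil group. The pair $(\Phi,A)$ is the \emph{type} of the surface, and it is \emph{extremal} if $\Phi$ has rank $18$. Two surfaces of the same type lie in the same \emph{connected component} if they are members of a family of that type over a connected base.

Shimada~\cite{S1}, continuing work with Zhang~\cite{SZ}, found that there are $3693$ types. In~\cite{S2} he computed the connected components for each of them. We give a new proof of the main theorem of~\cite{S2}, in the following corrected form.

\begin{theorem}\label{thm:main}
The types $(\Phi,A)$ whose moduli has at least two connected components are exactly those in Tables~{\rm I} and~{\rm II} of Section~\ref{sec:tables}.
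\end{theorem}

These are the types listed in~\cite{S2}, except for no.~89 of Table~I there, namely $(2A_5+4A_2,(\Z/3)^2)$. This type is listed with two components, but it has only one. Such a surface is a double cover of the Hesse pencil branched at two singular fibers, and the automorphisms of the pencil permute the six pairs of singular fibers transitively. Its uniqueness is also part of~\cite[Theorem~0.4]{ATZ}, and Remark~\ref{rem:191} gives an independent check. For every other type we obtain the same number of components as~\cite{S2}. We do not recompute the transcendental lattices or the action of complex conjugation, which are also recorded there.

The group $A$ embeds in the discriminant group of the root lattice of $\Phi$. The $\Aut(\Phi)$-orbit of this subgroup is constant on a component, and we call it the \emph{algebraic class}. We first determine the algebraic classes from Weierstrass equations, and then count the components in each class.

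\medskip
\noindent\textbf{Earlier work.}
The reduction to lattices is standard; see~\cite{AD,S2}. The proof in~\cite{S2} then uses the local groups tabulated by Miranda and Morrison~\cite{MM}. It lifts automorphisms of discriminant forms to approximate $p$-adic isometries, factors these into reflections with control of the error, and runs this algorithm on every type. Related later work~\cite{BV,GA} is also algorithmic.

Our Proposition~\ref{prop:char} is the dual form of the Miranda--Morrison count. The idea of evaluating it on reflections is taken from Akyol and Degtyarev~\cite{AD}. What we add is that, in the dual form, reciprocity and the rank bound produce the exceptional types directly. We need no lifting algorithm, no table of local groups and no search through the non-extremal types. The use of modular surfaces for large $A$ comes from~\cite{CP,ATZ}. The ring class group in Section~\ref{sec:ext} is familiar from the arithmetic of singular $K3$ surfaces~\cite{Sc,Va}.

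Like~\cite{S2}, we start from the computer-made list in~\cite[\S2]{S1}, which says nothing about connectedness. We use only the following parts of it.
\begin{itemize}
\item The group $A$ is cyclic of order at most $8$, or is one of $(\Z/2)^2$, $(\Z/3)^2$, $(\Z/4)^2$, $\Z/4\times\Z/2$, $\Z/6\times\Z/2$.
\item There are $199$, $84$ and $19$ extremal types with $|A|=1,2,3$. They are those shown in Tables~I and~III.
\item Deleting vertices from an extremal type with $A=0$ gives a type with $A=0$.
\end{itemize}
For these $302$ extremal types a finite check remains, in which a class number is compared with the order of a group. All of it is recorded in the tables.

Sections~\ref{sec:lat} and~\ref{sec:conn} contain preliminaries. Section~\ref{sec:tors} finds the algebraic classes and settles the case $|A|\ge4$. Sections~\ref{sec:nonext} and~\ref{sec:ext} treat the remaining non-extremal and extremal classes.

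\section{Lattices}\label{sec:lat}

\subsection{Notation and classical results}
Lattices are even. We put $Q(v)=v^2/2$ and write $\tau_v$ for the reflection in $v$. The spinor norm is normalized by $\spin\tau_v=Q(v)$. A subscript $p$ denotes a $p$-adic completion or a $p$-primary part. The discriminant group $T^\vee/T$ of a lattice $T$ has a quadratic form $q$ with values in $\Q/2\Z$ and a bilinear form $\xi\cdot\eta$ with values in $\Q/\Z$. For a rational quadratic space $V$, let $\OA(V)$ be its orthogonal group over the finite adeles. We use the following facts.
\begin{itemize}
\item[(F1)] Unimodular overlattices of $M\oplus T$ in which $M$ and $T$ are primitive correspond to anti-isometries of the discriminant forms. The signature and the discriminant form determine the genus. Every automorphism of the discriminant form of $T_p$ lifts to $\OG(T_p)$. See~\cite[\S\S1.6, 1.9]{Ni}.
\item[(F2)] Isometries of a unimodular $\Z_p$-lattice have unit spinor norm~\cite[Chapter~VII]{MM}.
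\item[(F3)] Let $V$ be indefinite of dimension at least $3$. The spinor norm takes all values on $\SO(V)$ and on each $\SO(V_p)$. The kernel of $(\det,\spin)$ in $\OG(V)$ is dense in its kernel in $\OA(V)$. See~\cite[91:6, 101:8, 104:4]{OM}.
\end{itemize}

\subsection{Reflections}
\begin{lemma}\label{lem:refl}
Let $T$ be a $\Z_p$-lattice with discriminant group $D$.
\begin{enumerate}
\item If $v\in T$ and $Q(v)$ is a unit, then $\tau_v\in\OG(T)$ acts trivially on $D$.
\item Let $\xi\in D$ have order $s>1$ and $q(\xi)=u/s$, with $u$ a unit. Let $v/s\in T^\vee$ lift $\xi$. Then $\Z_pv$ is an orthogonal summand of $T$, and $\tau_v$ acts as $-1$ on $\xi$ and trivially on $\xi^\perp$. If $s>2$, then $Q(v)=su/2$ modulo squares. If $s=2$, then $Q(v)\equiv u\bmod4$.
\item Let $p=2$ and $T\subset2T^\vee$. If $v\in T$ and $Q(v)\in2\Z_2^\times$, then $\tau_v\in\OG(T)$ acts on $D$ by $\zeta\mapsto\zeta+2(\zeta\cdot\eta)\eta$, where $\eta$ is the class of $v/2$.
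\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) follow from $\tau_v(y)=y-\langle y,v\rangle v/Q(v)$. In (2) we have $\langle v,T\rangle\subset s\Z_p$ and $v^2/s\equiv u\bmod 2s$.
\end{proof}

By splitting off one summand at a time, mutually orthogonal elements as in (2) can be lifted to mutually orthogonal vectors.

\subsection{Roots}
Let $L$ be the negative definite root lattice of $\Phi$, and $D_L$ its discriminant group. We give $D_L$ the \emph{opposite} of its usual form. Thus $q$ equals $(n-1)/n$, $4/3$ and $3/2$ on the standard generators for $A_{n-1}$, $E_6$ and $E_7$. For $D_n$ it equals $1$ on the vector class and $n/4$ on the spinor classes.

For a component $R$ of $\Phi$, let $\det R$ be the order of its discriminant group. Let $s_R\in\OG(L)$ be $-1$ on $R$ and the identity on the other components. It acts on $D_L$ as an element of $\Aut(\Phi)$ does, and
\[
\spin s_R=\pm\,2^{\rank R}\det R .
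\]

\section{Connected components of moduli}\label{sec:conn}

Fix a surface $X$ of type $(\Phi,A)$. The orthogonal complement $H$ of the fiber and the section in $H^2(X,\Z)$ is unimodular of signature $(2,18)$. The primitive closure $M$ of $L$ in $H$ has the same roots as $L$, and $M/L=A$; see~\cite{SS}. Put
\[
T=M^\perp,\qquad V=T\otimes\Q,\qquad t=\rank T=20-\rank\Phi .
\]
The discriminant form of $T$ is $D=A^\perp/A$. Let $d=|D|$, so that $\det T=(-1)^td$. Let $\ell_p\le t$ be the minimal number of generators of $D_p$. The period of $X$ defines an orientation $\theta$ of the positive planes of $V\otimes\mathbb R$. Let $\OG^+(V)$ be its stabilizer, which contains $\tau_v$ exactly when $Q(v)<0$.

Let $G\subset\Aut(\Phi)$ be the stabilizer of $A$, and $\bar G$ its image in $\OG(D)$. Let $K$ and $K^\sharp=\prod K^\sharp_p$ be the preimages of $\bar G$ and of $1$ in $\prod_p\OG(T_p)$.

\begin{proposition}\label{prop:cosets}
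The components in the algebraic class of $X$ correspond bijectively to $\OG^+(V)\backslash\OA(V)/K$.
\end{proposition}

\begin{proof}
The isomorphism class of $(\Phi\subset H,\theta)$ is constant in families. Conversely, take such a datum with primitive closure $M$. From the component of the period domain of $M^\perp$ selected by $\theta$, remove the hyperplanes orthogonal to roots of $H$ outside $M$. They form a locally finite family, so what remains is non-empty and connected. By the surjectivity of the period map and the Torelli theorems~\cite[Chapter~VIII]{BHPV}, each remaining point is the period of a unique elliptic $K3$ surface with this datum, and these surfaces form families locally. So the components correspond to the isomorphism classes of data.

By (F1), these are the $\bar G$-orbits of isomorphism classes of triples $(T',\alpha,\theta')$, where $T'$ is in the genus of $T$ and $\alpha$ identifies its discriminant form with $D$. By the Hasse--Minkowski theorem we may assume $T'\subset V$ and $\theta'=\theta$. By (F1) again, $\OA(V)$ permutes such triples transitively, with stabilizer $K^\sharp$, and $K/K^\sharp=\bar G$.
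\end{proof}

\section{Torsion sections and algebraic classes}\label{sec:tors}

Weierstrass models with constant $\Phi$ can locally be resolved simultaneously. Hence a connected set of such equations lies in one component.

\subsection{Symbols}
A surface with a section $\kappa\in A$ of order $p=2$ or $3$ has an equation
\[
\begin{array}{llll}
y^2=x(x^2+ax+b),&c:=a^2-4b,&\deg b=\deg c=8&(p=2),\\
y^2+axy+by=x^3,&c:=a^3-27b,&\deg b=\deg c=6&(p=3),
\end{array}
\]
with binary forms $a,b$. The discriminant is $b^pc$ up to a constant. The form $c$ is a $p$-th power exactly when $A\supset(\Z/p)^2$. For $p=2$, we have $\kappa\in2A$ exactly when $b$ has a square root $r$ such that $a+2r$ is a square.

Let $(\beta,\gamma)$ be the orders of $(b,c)$ at a singular fiber. Tate's algorithm~\cite{SS} gives the component $R$ and the entry $\kappa_R$ of $\kappa\in D_L$:
\[
\begin{array}{c|cc|ccc|c}
&&&\multicolumn{3}{c|}{p=2}&p=3\\
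(\beta,\gamma)&(0,k)&(k,0)&(2,2+k)&(2+k,2)&(3,3)&(2,2)\\ \hline
R&A_{k-1}&A_{pk-1}&D_{4+k}&D_{4+2k}&E_7&E_6\\
\kappa_R&0&\ne0&\text{vector}&\text{spinor}&\ne0&\ne0
\end{array}
\]
We allow components $A_0$, and we count the only other case, $(1,1)$, as $(1,0)$ together with $(0,1)$. A component with $\kappa_R=0$ is called \emph{narrow}. The multiset of pairs $(\beta,\gamma)$ is the \emph{symbol}. For $A=\Z/p$ it carries the same information as the algebraic class.

\subsection{Triads}
A \emph{triad} is a triple of non-zero binary quartics with $f_1+f_2+f_3=0$ whose greatest common divisor $f_0$ is squarefree. It defines two surfaces,
\[
\text{(I)}\quad y^2=x(x-f_1)(x+f_2),\qquad
\text{(II)}\quad y^2=x\bigl(x^2+2(f_1-f_2)x+f_3^2\bigr).
\]
Every surface with $A\supset(\Z/2)^2$ has the form (I), and it has $4$-torsion exactly when two of the $f_i$ are squares. Every surface with $b$ a square has the form (II). There $c=-16f_1f_2$, and $\kappa\in2A$ exactly when $f_1$ or $f_2$ is a square.

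The root multiplicities of $\bar f_i=f_i/f_0$ form a partition $\pi_i$ of $\delta=4-\deg f_0$. We star a part if its root is also a root of $f_0$, and call $(\pi_1,\pi_2,\pi_3)$ the \emph{pattern}. In (I), parts $k$ and $k^*$ give $A_{2k-1}$ and $D_{4+2k}$. In (II) they give $A_{k-1}$ and $D_{4+k}$ if they lie in $\pi_1$ or $\pi_2$, and $A_{4k-1}$ and $D_{4+4k}$ if they lie in $\pi_3$. The other roots of $f_0$ give $D_4$.

\begin{lemma}\label{lem:triad}
The triads with a given pattern form a connected set.
\end{lemma}

\begin{proof}
The case $\delta=0$ is clear. Otherwise $f_1/f_2$ has total ramification $2\delta-2\le6$. If every $\pi_i$ contributes at least $2$, then $\delta=4$, and the monodromy is a transitive triple of even permutations with product $1$. In $\mathfrak S_4$ such a triple is determined up to conjugacy by its cycle types.

So assume that $\bar f_3$ has only simple roots, apart from at most one double root. If it has no double or starred root, then the roots and leading coefficients of $\bar f_1,\bar f_2$ and the remaining roots of $f_0$ are subject only to open conditions. Otherwise move the double root, or failing that a starred root, to $\infty$. Up to a common factor,
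\[
\bar f_1=\prod(z-x_i)^{k_i},\qquad \bar f_2=-\prod(z-y_j)^{l_j},
\]
and a double root imposes the linear condition $\sum k_ix_i=\sum l_jy_j$. If $\pi_3$ has a further star, it lies at the only other root of $\bar f_3$. In each case the parameters form a Zariski open subset of a vector space.
\end{proof}

Suppose that two collections of two or three partitions of $\delta$ have the same parts and stars in total. Then they agree up to order, or they differ by one of the exchanges
\begin{equation}\label{eq:exch}
\{22,1111\}\leftrightarrow\{211,211\},\quad
\{21^*,111\}\leftrightarrow\{21,111^*\},\quad
\{1^*1^*,11\}\leftrightarrow\{11^*,11^*\}.
\end{equation}
Indeed, the first is the only relation among partitions of a number $\delta\le4$, and only stars on parts $1$ can be placed in inequivalent ways. On each left side exactly one $f_i$ is a square, and on each right side none is.

For existence we use Riemann's existence theorem. If three partitions are the ramification types of a rational function over $0,1,\infty$, then so are any refinements of them: split a cycle by a transposition and add a simple branch point. The Chebyshev polynomials realize $(4,22,211)$, $(3,21,21)$ and $(2,2,11)$. Hence every pattern containing a side of \eqref{eq:exch}, or containing $21$ twice, occurs.

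\begin{proposition}\label{prop:large}
\begin{enumerate}
\item If $|A|\ge4$, the moduli is connected, except that it has two components for $(A_9+2A_4+A_1,\Z/5)$ and for the eight types with $A=(\Z/2)^2$ in Table~{\rm II}.
\item An algebraic class with $A=\Z/2$ and all $\beta$ even is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
In (2) the surface has the form (II), and neither $f_1$ nor $f_2$ is a square. The symbol gives $\pi_3$ and $\pi_1\cup\pi_2$, hence the pattern by \eqref{eq:exch}. Now apply Lemma~\ref{lem:triad}.

For $A=\Z/5$, $\Z/6$, $(\Z/3)^2$, $\Z/7$, the surface is a pull-back of the universal curve over the corresponding modular curve~\cite{CP}. The singular fibers of the universal curve are of type $I_n$, with $n$ running through
\[
(5,5,1,1),\quad(6,3,2,1),\quad(3,3,3,3),\quad(7,7,7,1,1,1).
\]
By Euler numbers the pull-back has degree $1$ in the last case, so that the surface is unique, and degree $2$ in the others. A double cover is determined by its two branch points. So the components correspond to the sets of cusps among the branch points, modulo change of level structure, while $\Phi$ records the widths of these cusps. For $\Z/6$ the widths are distinct. For $(\Z/3)^2$ the group $\mathfrak A_4$ acts doubly transitively on the cusps. For $\Z/5$ the only symmetry interchanges the cusps in both pairs at once. So two orbits arise only for the widths $\{5,1\}$, which give $A_9+2A_4+A_1$.

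We also see that, if $A\supset\Z/6$, then the components $A_{n-1}$ with $3\mid n$ satisfy $\sum n=18$. This fails for all entries of Table~II with $A\neq0$. So the surfaces with $2$-torsion that we construct for these entries have no odd torsion.

Let $A\supset(\Z/2)^2$. The algebraic class determines the unordered pattern in (I), and $\Phi$ determines its parts. So two components of the same type differ by an exchange \eqref{eq:exch}. The right side has no $4$-torsion. The left side has $4$-torsion only if $\delta=4$ and the third partition is $4$ or $22$. The other choices of the third partition give the $3+3+2$ types in Table~II.

Let $A=\Z/4$ or $\Z/8$. We may use (II) with $f_1$ a square and $f_2$ not a square. Then $\pi_1$ is one of $4$, $22$, $3^*$, $21^*$, $1^*1^*$, and its stars account for all roots of $f_0$. If $\delta<4$, the $D$-components determine $\pi_1$, and the remaining $A_{k-1}$ with $4\nmid k$ give $\pi_2$. If $\delta=4$, the $A_{k-1}$ with $k$ odd determine $\pi_2\in\{31,211,1111\}$, and the number of $A_1$'s then determines $\pi_1$. So $\Phi$ determines the pattern.
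\end{proof}

\subsection{Algebraically distinguished components}
\begin{proposition}\label{prop:alg}
A type with $|A|\le3$ has several algebraic classes exactly when $A=\Z/2$ and it is in Table~{\rm II}.
\end{proposition}

\begin{proof}
Let $A=\Z/p$. Compare two symbols with the same $\Phi$, and let $Z$ be their common part. Each other component changes between $(k,0)$ and $(0,pk)$, or between $(2+k,2)$ and $(2,2+2k)$. These components form two collections without a common member, one for each direction of change, and both have the same sum $s$ of the numbers $k$.

For $p=3$ we have $3s\le6$, so the collections are $A_5$ and $2A_2$. Then $c$ is a cube, which is impossible.

Let $p=2$, and let $j$ be the number of changing $D$-components. The sums of $\beta$ and $\gamma$ over $Z$ are $8-s-2j$ and $8-2s-2j$. Since $c$ is not a square, $Z$ contains an odd $\gamma$, so $s+j\le3$. This leaves the following possibilities:
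\[
\begin{array}{l|c}
\text{the two collections}&\text{sums over }Z\\ \hline
A_3\mid2A_1&(6,4)\\
D_6\mid A_1&(5,4)\\
A_5\mid A_3+A_1,\qquad A_5\mid3A_1&(5,2)\\
D_8\mid A_3,\qquad D_8\mid2A_1,\qquad D_6+A_1\mid A_3&(4,2)
\end{array}
\]
If the sum of $\gamma$ over $Z$ is $2$, the part of $Z$ with $\gamma>0$ is $2A_0$. If it is $4$, that part is one of
\[
4A_0,\quad A_1+2A_0,\quad A_2+A_0,\quad D_{2i}+2A_0,\quad D_5+A_0,\quad E_7+A_0 .
\]
The rest of $Z$ is a sum of components $A_{2\beta-1}$. We obtain the $17$ rows of Table~II with $A=\Z/2$, except that $P'_n$ is replaced by $P_n$. It remains to decide which of these symbols occur with $A=\Z/2$.

Suppose that all $\beta$ are even. We need a triad in which $f_1$ and $f_2$ are not squares. In the four rows containing $P'_n$, the parts of $\pi_1\cup\pi_2$ would be $22211$, $3221$, $2211^*$ and $411$. The first three force a square, and the last cannot be divided into two partitions of $3$. This accounts for the primes in the table. In the other rows $\pi_1,\pi_2$ are $211,211$ or $21,21$ or $2^*1,21$, and the triad exists.

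Suppose that some $\beta$ is odd. Then neither $b$ nor $c$ is a square, so it suffices to realize the symbol. Omit the $E_7$, if there is one, and subtract $(2,2)$ from each $D$-component. The remaining $\beta$'s and $\gamma$'s form two partitions $\lambda,\mu$ of the same number. We need a rational function $b_0/(a_0^2l)$ with ramification $\lambda$ over $0$ and $\mu$ over $1$, where $l$ is linear if $E_7$ is present and $l=1$ otherwise. Given this, put $a=a_0l^2f_0$ and $4b=b_0l^3f_0^2$, where $f_0$ vanishes at the points chosen for the $D$-components.

Each pair $(\lambda,\mu)$ that arises refines one of the pairs below. In each line, let $\sigma$ be the product of cycles of lengths $\lambda$ on consecutive integers. Then $\sigma\iota$ has cycle type $\mu$, and $\sigma,\iota$ define a connected cover of genus $0$.
\[
\begin{array}{lll|lll}
\lambda&\mu&\iota&\lambda&\mu&\iota\\ \hline
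53&3221&(12)(38)(47)(56)&51&411&(12)(34)(56)\\
53&4211&(14)(23)(56)(78)&32&41&(12)(34)\\
521&611&(12)(34)(56)(78)&31&31&(12)(34)\\
611&431&(12)(37)(46)(58)&3&21&(12)\\
51&321&(14)(23)(56)&&&
\end{array}
\]
So all these symbols occur.
\end{proof}

\section{Non-extremal types}\label{sec:nonext}

\begin{theorem}\label{thm:nonext}
A non-extremal algebraic class is connected, except for the twelve types with $A=0$ in Table~{\rm II}, which have two components.
\end{theorem}

Here $t\ge3$ and $\rank\Phi\le17$. By Proposition~\ref{prop:large} we may assume that $|A|\le3$, and that some $\beta$ is odd if $A=\Z/2$.

Let $A=\Z/p$, and let $\nu$ be the number of components with $p\nmid\gamma$. By Euler numbers, $t+4$ is the number of components, with those of type $D$ or $E$ counted twice. So $(D_L)_p$ has $t+4-\nu$ cyclic factors. If some component $R_0$ has $p\nmid\beta$, then $\kappa$ and $\kappa_{R_0}$ span a non-degenerate $(\Z/p)^2$ whose orthogonal complement is isometric to $D$. In that case
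\begin{equation}\label{eq:length}
\ell_p=t+2-\nu .
\end{equation}

\subsection{Characters}
A \emph{character} $\psi$ consists of a squarefree integer $m$ and signs $\varepsilon_p$, almost all equal to $1$, whose product is the sign of $m$. Using the Hilbert symbol, put
\[
[z]_p=\varepsilon_p\,(z,m)_p,\qquad \psi_p(\tau_v)=[Q(v)]_p .
\]
This defines a homomorphism $\psi=\prod\psi_p\colon\OA(V)\to\{\pm1\}$. Hilbert reciprocity gives
\begin{equation}\label{eq:rec}
\prod_p[z]_p=1\qquad\text{for every negative }z\in\Q .
\end{equation}

\begin{proposition}\label{prop:char}
The number of components in the class equals the number of characters that are trivial on $K$.
\end{proposition}

\begin{proof}
Let $\Theta$ be the kernel of $(\det,\spin)$ in $\OA(V)$. By (F3) we have $\Theta\subset\OG^+(V)\sigma K\sigma^{-1}$ for every $\sigma$. So the double cosets of Proposition~\ref{prop:cosets} form the elementary abelian $2$-group $\OA(V)/\OG^+(V)\Theta K$. A homomorphism from this group to $\{\pm1\}$ is given at $p$ by $\tau_v\mapsto\varepsilon_p\chi_p(Q(v))$, for a unique sign $\varepsilon_p$ and quadratic character $\chi_p$.

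The spinor norms of rotations in $\OG^+(V)$ are the positive rationals. Triviality on these rotations therefore means that $\chi_p=(\,\cdot\,,m)_p$ for some $m$. Triviality on a reflection with $Q(v)<0$ then means that $\prod\varepsilon_p$ is the sign of $m$.
\end{proof}

Call $p$ \emph{good} for $\psi$ if $[u]_p=1$ for all units $u$, and \emph{bad} otherwise. Call $p$ \emph{ramified} if it ramifies in $\Q(\sqrt m)$; such a prime is bad. Suppose that $p$ is good, and that $\sigma_p\in\OG(T_p)$ and $\varphi\in\OG(M)$ agree on $D$. Then $\varphi\oplus\sigma_p$ extends to $H_p$, and (F2) gives
\begin{equation}\label{eq:good}
\psi_p(\sigma_p)=(\spin\varphi,m)_p .
\end{equation}

Until Section~\ref{sub:conv}, let $\psi\ne1$ be trivial on $K$. For $\varphi$ acting on $D$ through $\bar G$, we write $\psi(\varphi)$ for the value of $\psi$ on any lift to $K$; this value must be $1$.

By Lemma~\ref{lem:refl}(1), $[u]_p=1$ for every unit value $u$ of $Q$ on $T_p$. A unimodular summand of rank at least $2$ represents all units, and $t-\ell_2$ is even. Therefore:
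\begin{itemize}
\item a bad prime has $\ell_p\ge t-1\ge2$, and $\ell_2=t$ if $2$ is bad;
\item at an unramified bad prime, $Q$ has no unit value, and so $\ell_p=t$.
\end{itemize}
Some prime is bad. If only one is, then $m\ne1$ and that prime is ramified.

\subsection{Odd primes}
If $A=\Z/3$, then $\sum\beta=\sum\gamma=6$ and the rank bound give $\ell_p\le1$ for $p\ge5$. So these primes are good.

\begin{lemma}\label{lem:odd}
Let $|A|\le2$. Then $m\ne1$, and every odd bad prime $p$ satisfies one of the following.
\begin{itemize}
\item[(a)] $p=7$ is ramified and $\Phi\supset2A_6$.
\item[(b)] $p=3$ or $5$ is unramified and $\ell_p=t$.
\item[(c)] $p=3$ is ramified, and $\Phi$ contains none of $2A_2$, $A_2+A_5$, $A_2+E_6$, $2E_6$, $2A_8$. In particular the components with $3\mid\det R$ have total rank at least $10$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be odd and divide $\det R$. By Lemma~\ref{lem:refl}(2), $s_R$ is induced on $D_p$ by a reflection with $Q(v)=z_R$ modulo squares, where $z_R=-2n$ for $A_{n-1}$ and $z_R=-3$ for $E_6$. Unless $R$ is $A_{11}$ or $A_{14}$, it acts trivially at all other primes. So
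\begin{equation}\label{eq:zR}
[z_R]_p=1\qquad(R\ne A_{11},A_{14}).
\end{equation}
If $\det R$ is a power of $p$ and $R$ occurs twice, the transposition likewise gives $[2z_R]_p=1$, and hence $(2,m)_p=1$. The same conclusion follows from \eqref{eq:zR} for the pairs $A_2+A_5$, $A_2+E_6$ and $A_4+A_9$. For $p=3$ or $5$ it says that $p$ is unramified.

Now let $p$ be bad. Two components have $p\mid\det R$, so $p\le7$. For $p=7$ they are $2A_6$, and $\ell_7=2<t$. For $p=5$ they are $2A_4$ or $A_4+A_9$. This gives (a)--(c). One of the two components differs from $A_{11}$ and $A_{14}$. So if $m=1$, then \eqref{eq:zR} makes every odd prime good, and $\psi=1$.
\end{proof}

\subsection{The prime $2$}
\begin{lemma}\label{lem:det}
If $A=0$ and $\ell_2=t$, then $\Phi$ is not a sum of blocks of the following kinds, where the congruences are modulo $4$:
\[
A_{n-1}\ (n\equiv1),\quad A_{n-1}\ (n\equiv0),\quad D_n\ (n\equiv3),\quad E_8,\quad D_4+A_2 .
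\]
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:refl}(2), $T_2$ would be an orthogonal sum of lattices $T_B$ lifting the $2$-parts of the discriminant forms of the blocks $B$. For $D_4$ the lift has Gram matrix $2\left(\begin{smallmatrix}2u&u'\\u'&2u''\end{smallmatrix}\right)$ with $u,u',u''$ odd, so its determinant is $12$ modulo squares. The units $(-1)^{\rank T_B}\det T_B/\det B$ have product $1$ modulo $8$, since $\det T=(-1)^td$. For the five kinds of block they are $n$, $1-n$, $-n$, $1$, $1$. In each case this is $5^j$ modulo $8$, where $4j=\rank B+\rank T_B$. But $\sum j=20/4$ is odd.
\end{proof}

\begin{proposition}\label{prop:two}
The prime $2$ is unramified.
\end{proposition}

\begin{proof}
Suppose that it is ramified. Then $\ell_2=t$, so $T_2\subset2T_2^\vee$. Put $\chi=(\,\cdot\,,m)_2$.

\emph{Step 1: the shape of $T_2$.}
The cyclic factors of $D_2$ of order $s\ge4$ come from the components $A_3$, $A_7$, $A_{11}$, $A_{15}$ and $D_{\rm odd}$. For such an $R$, let $\xi_R$ generate the $2$-part of its discriminant group, with $\kappa_{R_0}$ added if $A=\Z/2$ and $R$ is not narrow. Then $\xi_R\in D$ satisfies the hypothesis of Lemma~\ref{lem:refl}(2). If $|A|\le2$, the resulting reflection induces $s_R$ on $D_2$. In all cases the Jordan blocks of $T_2$ of scale at least $4$ are odd, and hence diagonalizable.

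Suppose that the block of scale $2$ contains an even unimodular plane scaled by $2$. Choose $v,w$ in it with $Q(v)\in2\Z_2^\times$ and $\langle v,w\rangle=2$. By Lemma~\ref{lem:refl}(3), both elements $\tau_v\tau_{v\pm2w}$ lie in $K_2^\sharp$. Their spinor norms are $3$ and $7$, so $\chi$ is trivial on units, a contradiction. Hence this block is zero or odd of rank at most $2$. So $T_2$ has an orthogonal basis $v_1,\dots,v_t$ with
\[
Q(v_i)=2^{a_i}u_i,\qquad u_i\in\Z_2^\times,\qquad a_1\le\dots\le a_t,\qquad a_3\ge1 .
\]

If $(a_i,a_j)$ is $(0,0)$ or $(1,1)$ for some $i\ne j$, then $\tau_{v_i}\tau_{v_i+2v_j}\in K_2^\sharp$ has spinor norm $5$. If it is $(0,2)$, the same holds for $\tau_{v_i}\tau_{v_i+v_j}$. If none of these pairs occurs, the rank bound forces $\Phi=2A_7+A_3$ and $A=0$, against Lemma~\ref{lem:det}. So $\chi(5)=1$. Consequently $m\equiv3\bmod4$, and $\chi(u)=-1$ exactly for the units $u\equiv3\bmod4$. The pair $(0,1)$ cannot occur, since $\tau_{v_i}\tau_{v_i+v_j}$ would have such a spinor norm. Thus one of the following holds:
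\[
\text{(i) every }a_i\ge1;\qquad\text{(ii) }a_1=0,\ a_3\ge2,\text{ and no }a_i\text{ equals }1 .
\]
For $A=\Z/3$, only one $A_3$ and one $A_{11}$ can contribute positive $a_i$, so both cases are impossible.

\emph{Step 2: restrictions when $2$ is the only bad prime.}
Then $m=-1$ and $\varepsilon_2=-1$, so $[2^au]_2=1$ exactly when $u\equiv3\bmod4$. There is no narrow $A_1$, since it would give a unit value $\equiv1\bmod4$. (For $A=0$ all components count as narrow.) For $A=0$, Lemma~\ref{lem:refl}(2) and \eqref{eq:good} show that $\psi(s_R)=-1$ exactly for
\begin{equation}\label{eq:minus}
A_{n-1}\ (n\equiv3\bmod4\text{ or }n\equiv6\bmod8),\qquad E_6,\qquad D_n\ (n\equiv1\bmod4).
\end{equation}
For $A=\Z/2$ the values are the same, except that the sign is reversed for non-narrow $A_3$, $A_{11}$ and $D_{\rm odd}$. The reason is that adding $\kappa_{R_0}$ changes $4q(\xi_R)$ by $2$ modulo $4$.

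\emph{Step 3: $A=0$.}
In case (i), the components of odd determinant have total rank at most $20-4t\le8$, and $A_{11}$ occurs only in $A_{11}+2A_3$. By Lemma~\ref{lem:odd}, an odd bad prime requires $\Phi=D_5+2A_3+3A_2$. There $s_{A_3}$ and $s_{D_5}$ give $[6]_2=[10]_2=1$, although $\chi(15)=-1$. So $2$ is the only bad prime. The components not excluded by \eqref{eq:minus} now contradict Lemma~\ref{lem:det}.

In case (ii), either $\Phi=A_{15}+2A_1$, which Step~2 excludes, or $\Phi\supset A_7$. Then $s_{A_7}$ gives $[7]_2=1$, so all unit values of $Q$ are $\equiv3\bmod4$. This excludes $A_1$, $A_9$ and $D_{10}$, and leaves
\[
A_7+2A_5,\qquad D_6+A_7+2A_2,\qquad D_6+A_7+A_4 .
\]
For the first, \eqref{eq:zR} and \eqref{eq:rec} give $[-3]_2=[-3]_3=1$, which contradicts $[7]_2=1$. For the others, $2$ is the only bad prime, and \eqref{eq:minus} excludes the second. For the third, let $v_1/2$ and $v_2/2$ lift the spinor classes of $D_6$. From $\det T=-160$ we get $u_1u_2\equiv5\bmod8$. Both $u_i$ are $\equiv3\bmod4$, so $u_1+u_2\equiv2\bmod8$. Then $\tau_{v_1+v_2}$ induces the graph involution of $D_6$ and has $\psi_2=-1$, a contradiction.

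\emph{Step 4: $A=\Z/2$.}
By \eqref{eq:length} exactly two $\gamma$'s are odd. Since some $\beta$ is odd, there is no $A_{15}$ and at most one $A_7$, which is not narrow. So in case (ii) we have $t=3$ and $(a_i)=(0,0,2)$. The group $(D_L)_2$ has two factors $\Z/2$ in case (i) and four in case (ii).

Allot ranks $1,3,7$ to its cyclic factors of order $2,4,8$. This uses at least $11$ of the rank of $\Phi$ and leaves at most $6$. Beyond their allotment, $A_2$ needs $2$, $A_4$ and $A_5$ need $4$, and every other component with an odd prime in its determinant needs at least $6$. Also $3A_2$ is impossible, since $\sum\gamma=8$. By Lemma~\ref{lem:odd} the odd primes are therefore good. By Step~2 the only possible components are
\[
\text{narrow }A_0,A_3,A_4;\qquad\text{non-narrow }A_1,A_7,A_9,E_7,\ D_n\ (n\not\equiv3\bmod4).
\]

In case (i), two components with odd $\beta$ supply both factors $\Z/2$, so there is no $D_{\rm even}$. At least two components are among $A_3,D_5,D_9$, which have $\gamma=4,3,7$. The pair $2A_3$ leaves no odd $\gamma$, and $2D_5$ would require a component with $\gamma=2$. So $\Phi=D_5+A_7+A_3+2A_1$.

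In case (ii), the components other than $A_7$ have $\sum\beta=4$ and supply four factors $\Z/2$. This excludes $E_7$. The odd $\gamma$'s then add up to $2$ or $6$, so some $D_{\rm even}$ occurs. As some $\beta$ is odd, the other two factors come from $2A_1$.

In both cases $\kappa$ is supported on $A_7+2A_1+D_n$, and $\eta=\kappa_{D_n}$ has $q(\eta)=1$. Let $v/8$ lift $\xi_{A_7}$, and let $w/2$ lift $\eta$ with $w\perp v$. Modulo $\kappa$, the class of $(w+v)/2$ is the sum of the generators of the two $A_1$'s. By Lemma~\ref{lem:refl}(3), $\tau_w$ induces the graph involution of $D_n$ that fixes $\eta$, and $\tau_{w+v}$ induces the transposition of the two $A_1$'s. So both lie in $K$. But $Q(w+v)/Q(w)\equiv3\bmod4$, a contradiction.
\end{proof}

\subsection{The twelve types}
If $A=\Z/3$ and $\ell_2=t$, some component $A_{4j+1}$ gives a unit value, so $2$ is good. Hence for $A=\Z/3$ the only bad prime is $3$, and $m=-3$. If $|A|\le2$, then $7\mid m$ or $m=-3$.

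\emph{Suppose that $7\mid m$.} Then $A=0$, $t=3$ and $\Phi=2A_6+\Phi'$ with $\rank\Phi'=5$. The primes $3$ and $5$ are good by Lemma~\ref{lem:odd}. So is $2$, because $\ell_2=3$ forces an $A_1$. Thus $m=-7$. For $R\subset\Phi'$, \eqref{eq:good} gives $\psi(s_R)=\left(\frac{\det R}7\right)$, so $\det R$ is $2$ or $4$. As $\ell_2\le3$, we find that $\Phi'$ is $D_5$, $D_4+A_1$ or $A_3+2A_1$.

\emph{Suppose that $m=-3$.} The primes $p\ge5$ are good by Lemma~\ref{lem:odd} and the rank bound. Assume that $2$ is bad, so that $|A|\le2$ and $Q$ has no unit value on $T_2$. Then $[-3]_3=[-3]_2=-1$, and \eqref{eq:zR} excludes $A_5$ and $E_6$. So $t=3$, and the components with $3\mid\det R$ are $A_2$ and one of $A_8$, $A_{11}$, $A_{14}$. For $A=0$ this leaves $D_4+A_8+A_3+A_2$ and $D_4+A_{11}+A_2$, against Lemma~\ref{lem:det}. For $A=\Z/2$ it leaves $A_{11}+A_2+4A_1$, where a narrow $A_1$ gives a unit value. Hence $3$ is the only bad prime.

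Let $R=A_{n-1}$, and assume that $R$ is narrow if $A=\Z/3$. By \eqref{eq:rec}, $[z]_3=\prod_{p\ne3}(z,-3)_p$ for $z<0$. Together with \eqref{eq:good} this gives
\[
\psi(s_R)=\left(\frac{2^{n-1}n}3\right)\ \text{ if }3\nmid n,\qquad
\psi(s_R)=[-2n]_3\prod_{p\ne3}(2^{n-1}n,-3)_p=(-1)^n\ \text{ if }3\mid n .
\]
So $n\equiv0,1,2\bmod6$. A graph involution of $D_n$ and a transposition of two $A_1$'s have spinor norm $-2$, and hence $\psi=-1$. A transposition of two $E_6$'s has $\psi=[-6]_3=-1$. So $G$ contains none of these.

Let $A=\Z/3$. Since $c$ is not a cube, the narrow components are $A_0$'s and at most one $A_1$. There is at most one $E_6$, so $\nu\ge4$. If some $\beta$ is prime to $3$, then \eqref{eq:length} gives $\ell_3\le t-2$. Otherwise $\kappa$ is supported on $A_{17}$ or $2A_8$, and $D_3$ is cyclic. In both cases $3$ is good, a contradiction.

Let $A=\Z/2$. No component has $\beta=2$, and at most one has $\beta=1$. The components with $3\mid\det R$ are $A_5$'s or $A_{11}$, and they cannot have $\sum\beta=6$. Since $\ell_3\ge2$, they are one narrow and one non-narrow $A_5$. The remaining $\gamma$'s are then $1,1$ and the remaining $\beta$'s are $4,1$. So $\Phi=A_7+2A_5+A_1$, which has rank $18$, a contradiction.

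Let $A=0$. Then $\ell_3\ge2$ and $19-\ell_3\le\rank\Phi\le17$. The components with $3\mid\det R$ are among $A_5$, $A_{11}$, $E_6$. The others have total rank at most $7$, so they are among $A_1$, $A_6$, $A_7$, $E_7$. Neither $A_1$ nor $E_6$ is repeated. The solutions are
\begin{gather*}
E_7+2A_5,\quad A_7+2A_5,\quad A_6+2A_5+A_1,\quad E_6+A_6+A_5,\quad E_6+A_{11},\\
A_{11}+A_5+A_1,\quad E_6+2A_5+A_1,\quad E_6+2A_5,\quad 3A_5+A_1 .
\end{gather*}

\subsection{The converse}\label{sub:conv}
The twelve types occur, since they arise by deleting vertices from $D_6+2A_6$, $E_8+2A_5$, $E_6+A_{11}+A_1$ or $E_6+A_6+A_5+A_1$. For each of them we have found a single candidate $\psi\ne1$, with one bad prime $p=7$ or $3$ and with $m=-p$. We must show that it is trivial on $K$.

Lift the generators of $G$ as above, using a reflection or the identity at $p$. For $p=3$, the value of $\psi$ is $1$ on each $s_R$, by the formulas above and $[-3]_3=1$. On a transposition of two $A_5$'s it is the product of $[-24]$ over all primes, which is $1$. For $p=7$ we have $[-14]_7=[-28]_7=1$, all the spinor norms on $M$ are products of $-1$, $2$ and $7$, and $-7$ is a square in $\Q_2$. So again all values are $1$.

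By \eqref{eq:good}, it remains to treat $K_p^\sharp$. Write $T_p=T^0\oplus T^1$ with $T^0$ unimodular and $T^1\subset pT_p^\vee$. Then $\rank T^0\le1$. An element of $K_p^\sharp$ fixes $T^1$ pointwise modulo $pT_p$. If it also acts trivially on $T_p/(T^1+pT_p)$, then it is unipotent modulo $p$. It then lies in a pro-$p$ group, on which $\psi_p$ is trivial. This leaves only $\tau_v$ in the case $T^0=\Z_pv$. Now $-1\in\OG^+(V)$ is the product of $\tau_v$, of lifts of all the $s_R$, and of an element of $K^\sharp$ that is trivial at $p$. Since $\psi(-1)=1$, we get $\psi_p(\tau_v)=1$. This proves Theorem~\ref{thm:nonext}.\qed

\section{Extremal types}\label{sec:ext}

\subsection{A class number formula}
Let $t=2$, and let $n$ be the greatest common divisor of the values of $Q$ on $T$. An odd prime $p$ divides $n$ exactly when $\ell_p=2$. The prime $2$ divides $n$ exactly when $\ell_2=2$ and $q$ is integral on the elements of order $2$. Let $\omega(n)$ be the number of primes dividing $n$, and $h(-d)$ the class number of the quadratic order of discriminant $-d$.

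\begin{proposition}\label{prop:ext}
The components in an extremal algebraic class are the orbits of $\bar G/\{\pm1\}$ on a set with
\[
N=2^{\omega(n)}\,h(-d)
\]
elements. The action is free unless $d=4n^2$ or $d=3n^2$. In these two cases a non-trivial stabilizer has order $2$ or $3$ respectively, and it is generated by a rotation of order $4$ or $3$ of $T$.
\end{proposition}

\begin{proof}
The set in question is $\SO(V)\backslash\OA(V)/K^\sharp$, the set of classes of triples $(T',\alpha,\theta')$. The stabilizer of a triple in $\bar G$ is induced by $\SO(T')$. This group is $\{\pm1\}$ unless $T'$ is a square or hexagonal lattice, in which case $T'\cong T$. It remains to count the set.

An isometry of $V_p$ of determinant $-1$ is a reflection in a primitive vector $v\in T_p$. It lies in $K_p^\sharp$ exactly when $Q(v)$ is a unit, and such a $v$ exists exactly when $p\nmid n$. So the determinants at the primes dividing $n$ divide our set into $2^{\omega(n)}$ parts. Since reflections act on rotations by inversion, each part is in bijection with the abelian group
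\[
C=\SO_{\mathbb A}(V)\big/\,\SO(V)\bigl(K^\sharp\cap\SO_{\mathbb A}(V)\bigr).
\]

Let $\Z[\rho]$ be the order of discriminant $-d/n^2$. Then $T_p$ is free of rank one over $\Z_p[\rho]$, and $T_p^\vee=T_p/\sqrt{-d}$. By Hilbert's Theorem~90, a rotation of $V_p$ is multiplication by $z/\bar z$, where $z=x+y\rho$ with $x,y\in\Z_p$ not both divisible by $p$. We have
\[
\frac z{\bar z}-1=\pm\sqrt{-d}\;\frac{y\,z}{n\,z\bar z}.
\]
So the rotation lies in $K_p^\sharp$ exactly when $nz\bar z$ divides $y$. In that case $z\bar z$ is a unit, since otherwise $p$ would divide $y$ and then $x$. The condition therefore says that $z\in\Z_p[n\rho]^\times$. Hence $z\mapsto z/\bar z$ identifies $C$ with the idelic form of the class group of $\Z[n\rho]$, an order of discriminant $-d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Propositions~\ref{prop:large} and~\ref{prop:alg} and Theorem~\ref{thm:nonext}, only the extremal types with $|A|\le3$ remain. Each has one algebraic class, except nos.~27 and~64 of Table~I, which have two. Tables~I and~III give $d$, $n$, $N$ and $g=|\bar G/\{\pm1\}|$ for all of them.

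The entries are found as follows. We have $d=|D_L|/|A|^2$. The class numbers come from the classical tables and the conductor formula. If $A\ne0$, the symbol is read off from $\sum\beta=\sum\gamma=8$ or $6$, and $G$ consists of the diagram automorphisms that send $\kappa$ to $\pm\kappa$.

If $\varphi\in G$ is trivial on $D$ but not on $D_L$, then $(\varphi-1)D_L$ contains $\kappa$ and has order dividing $|A|^2$. Among the entries with $N>1$ this happens only for $(2A_8+2A_1,\Z/3)$, where $g=2$. For all the others $G$ acts faithfully on $D$, and $g=|G|/2$.

When the action is free, there are $N/g$ components. The entries with $N>1$ and $d=4n^2$ or $3n^2$ are of three kinds.

In the entries marked $*$ we have $g=2N$ and $d=4n^2$, or $g=3N$ and $d=3n^2$. Every orbit then has at least $N$ elements, so the moduli is connected.

In the entries marked $\dagger$ we have $d=4n^2$ and $A=0$, and each non-trivial $D_p$ comes from a pair $2R$ or from $D_6$. If $D_p=(\Z/2)^2$, then $\OG(D_p)$ has order $2$, and both the quarter turn of $T$ and the evident diagram symmetry induce its generator. Otherwise the two generators of $D_p$ lift, by Lemma~\ref{lem:refl}(2) and a rescaling, to an orthogonal basis of $T_p$ with equal norms. So for every $\alpha$ the quarter turn acts on these generators by $\pm\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Both signs are realized in $\Aut(2R)$, and each pair carries at most one such prime. Hence every stabilizer has order $2$, and there are $2N/g$ components.

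In the unmarked entries the action is free. If $d=4n^2$, then $\bar G$ acts with exponent $2$ on $D_p$ for some $p\mid n$, whereas the quarter turn has order $4$ there. If $d=3n^2$, then $3\nmid g$ except for $(A_9+A_4+A_2+3A_1,\Z/2)$. There $\bar G$ acts on $D_5$ through a $2$-group, whereas the rotation has order $3$.

So the types in Table~III are connected and those in Table~I are not.\qed

\begin{example}
For $(D_5+A_7+A_4+2A_1,\Z/2)$ the symbol is $(2,3)$, $(4,0)$, $(0,5)$, $(1,0)$, $(1,0)$. Here $d=160$, and the $2$-part of $D$ is $\Z/4\times\Z/8$, so $n=2$ and $N=2h(-160)=8$. The group $G$ is generated by three graph involutions and one transposition, so $g=8$. The moduli is connected.
\end{example}

\begin{remark}\label{rem:191}
Semistable extremal elliptic $K3$ surfaces correspond to the conjugacy classes of torsion-free subgroups of genus $0$ and index $24$ in $\mathrm{PSL}_2(\Z)$. There are $191$ such classes; see~\cite{LP}. The list in~\cite{S1} has $124$ extremal types with only $A$-components, and nos.~39--88 of Table~I add $67$ further components. The total is $191$. With no.~89 of~\cite{S2} it would be $192$.
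\end{remark}

\section{Tables}\label{sec:tables}

In Tables~I and~III a bare number $k$ stands for $A_k$, so that E8.9.1 means $E_8+A_9+A_1$. The numbering is that of the arXiv version of~\cite{S2}.

\subsection{Table I: disconnected extremal types}
The group $A$ is trivial unless its order is shown in brackets. An algebraic class has $N/g$ components, or $2N/g$ if it is marked $\dagger$. No.~65 has two components by Proposition~\ref{prop:large}.

\begin{center}\footnotesize
\begin{tabular}{rlrrrr|rlrrrr}
no.&$\Phi$&$d$&$n$&$N$&$g$&no.&$\Phi$&$d$&$n$&$N$&$g$\\ \hline
1&E8.9.1&20&1&2&1&45&13.5&84&1&4&2\\
2&E8.6.3.1&56&1&4&2&46&13.4.1&140&1&6&2\\
3&E8.5.5\dag&36&3&4&4&47&13.3.1.1 [2]&56&1&4&2\\
4&E7.E6.5&36&3&4&2&48&12.5.1&156&1&4&2\\
5&E7.D5.6&56&1&4&2&49&12.4.1.1&260&1&8&4\\
6&E7.11&24&1&2&1&50&11.6.1&168&1&4&2\\
7&E7.10.1&44&1&3&1&51&11.4.2.1&360&3&16&4\\
8&E7.8.2.1&108&3&6&2&52&11.3.2.1.1 [2]&144&6&16&8\\
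9&E7.7.4&80&1&4&2&53&10.7.1&176&1&6&2\\
10&E7.7.3.1 [2]&32&2&4&2&54&10.6.2&231&1&12&4\\
11&E7.6.5&84&1&4&2&55&10.6.1.1&308&1&8&4\\
12&E7.6.4.1&140&1&6&2&56&10.5.3&264&1&8&4\\
13&E7.5.4.2&180&3&8&4&57&10.5.2.1&396&3&12&4\\
14&E6.D5.7&96&2&8&4&58&10.4.3.1&440&1&12&4\\
15&E6.12&39&1&4&2&59&10.4.2.2&495&3&32&16\\
16&E6.11.1&72&3&4&2&60&9.9\dag&100&5&4&4\\
17&E6.9.2.1&180&3&8&4&61&9.8.1&180&1&4&2\\
18&E6.8.4&135&3&12&4&62&9.6.2.1&420&1&8&4\\
19&E6.8.3.1&216&3&12&4&63&9.5.4&300&5&12&4\\
20&E6.7.5&144&3&8&4&64&9.5.3.1 [2]&120&1,1&4,4&4,4\\
21&E6.6.5.1&252&3&8&4&65&9.4.4.1 [5]&&&&\\
22&E6.6.3.2.1&504&3&16&8&66&9.4.3.1.1 [2]&200&5&12&4\\
23&E6.5.4.3&360&3&16&8&67&8.8.1.1\dag&324&9&12&8\\
24&D11.6.1&56&1&4&2&68&8.7.2.1&432&3&12&4\\
25&D9.D5.4&80&2&8&4&69&8.6.3.1&504&1&8&4\\
26&D7.6.3.2&336&2&16&8&70&8.6.2.1.1&756&3&24&8\\
27&D6.9.2.1 [2]&60&1,2&2,4&2,4&71&8.5.4.1&540&3&12&4\\
28&D6.7.4.1 [2]&80&1&4&2&72&8.5.2.2.1 [3]&108&3&6&2\\
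29&D6.6.6\dag&196&7&8&8&73&8.4.3.2.1&1080&3&24&8\\
30&D5.13&56&1&4&2&74&7.7.2.2\dag&576&12&32&32\\
31&D5.12.1&104&1&6&2&75&7.6.5&336&1&8&4\\
32&D5.10.2.1&264&1&8&4&76&7.6.4.1&560&1&12&4\\
33&D5.9.4&200&5&12&4&77&7.6.3.2&672&2&16&8\\
34&D5.9.3.1 [2]&80&2&8&4&78&7.6.3.1.1 [2]&224&2&16&8\\
35&D5.8.5&216&3&12&4&79&7.5.5.1 [2]&144&3&8&4\\
36&D5.8.4.1&360&1&8&4&80&7.5.4.2&720&3&16&8\\
37&D5.6.6.1&392&7&16&8&81&7.5.3.2.1 [2]&288&6&16&8\\
38&D5.6.5.2&504&3&16&8&82&7.4.3.2.2&1440&6&64&32\\
39&17.1&36&1&2&1&83&6.6.4.2&735&7&32&16\\
40&16.1.1&68&1&4&2&84&6.6.3.3\dag&784&14&32&32\\
41&15.2.1&96&1&4&2&85&6.6.2.2.1.1\dag&1764&21&64&64\\
42&14.4&75&5&4&2&86&6.5.4.2.1&1260&3&24&8\\
43&14.3.1&120&1&4&2&87&6.4.4.3.1&1400&5&32&16\\
44&14.2.1.1&180&3&8&4&88&5.5.4.4\dag&900&15&32&32
\end{tabular}
\end{center}

\subsection{Table II: the other disconnected types}
Here $P_n$ runs through the sums $\sum A_{2k_i-1}$ with $\sum k_i=n$, and $P'_n$ through those in which some $k_i$ is odd. The last column gives the numbers in Table~II of~\cite{S2}. Two members are extremal and reappear from Table~I. The eight types that occur in three rows have three components, and all others have two.

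{\footnotesize
\[
\begin{array}{c|l|l}
A&\Phi&\text{nos.}\\ \hline
0&E_7+2A_5,\ E_6+A_{11},\ E_6+A_6+A_5&2,4,5\\
&E_6+2A_5+A_1,\ A_{11}+A_5+A_1,\ A_7+2A_5&6,20,23\\
&A_6+2A_5+A_1,\ E_6+2A_5,\ 3A_5+A_1&26,31,53\\
&D_5+2A_6,\ D_4+2A_6+A_1,\ 2A_6+A_3+2A_1&18,19,25\\ \hline
(\Z/2)^2&2A_3+4A_1+P'_4&57,80,95\\
&D_6+A_3+3A_1+P_3&17,46,68\\
&2D_6+2A_1+P_2&11,37\\ \hline
\Z/2&A_3+2A_1+P_6&49,72,73,75,89,90,92,99,101,105,107\\
&A_3+3A_1+P'_6&50,54,74,77,91,93,102,106\\
&A_3+A_2+2A_1+P'_6&22,28,52,56,78,79,94,103\\
&D_{2i}+A_3+2A_1+P_{6-i}\quad(2\le i\le6)&7,32,35,42,48,59,66,70,71,85,88,98\\
&D_5+A_3+2A_1+P'_4&47,69,87\\
&E_7+A_3+2A_1+P_3&3,30,58\\
&D_6+A_1+P_5&40,63,64,83,84,96,104\\
&D_6+2A_1+P_5&13,41,42,65,66,85,97\\
&D_6+A_2+A_1+P_5&15,16,43,45,67,86;\ \text{I.27}\\
&D_{2i}+D_6+A_1+P_{5-i}\quad(2\le i\le5)&8,33,36,39,60,62,82\\
&D_6+D_5+A_1+P_3&12,38,61\\
&E_7+D_6+A_1+P_2&1,29\\
&A_5+A_3+A_1+P_5&24,27,54,55,77,91;\ \text{I.64}\\
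&A_5+3A_1+P_5&21,51,54,76,77,91,100\\
&D_8+A_3+P'_4&10,35,59\\
&D_8+2A_1+P_4&9,34,35,59,81\\
&D_6+A_3+A_1+P_4&14,42,44,66,85
\end{array}
\]
}

\subsection{Table III: connected extremal types with $|A|\le3$}
The bold label is $d_n$, with $n=1$ omitted. If $N>1$, then $g=N$ unless the entry is marked $*$.

{\footnotesize\raggedright\parindent0pt\parskip3pt

\textbf{The group $A=0$ (124 types).}

$N=1$. \B{3} E8.E8.2; \B{4} E8.E8.1.1, E8.D10, D18; \B{8} E8.E7.3, E8.D9.1, E7.D11, D17.1; \B{11} E8.10; \B{12} E8.E7.2.1; \B{19} 18.

$N=2$. \B{12_2} E8.E6.D4*, E6.D12; \B{15} E8.E6.4; \B{16_2} E8.D5.D5*, D9.D9*, D13.D5; \B{20} E8.D6.4, E7.E7.4, D14.4; \B{24} E8.E6.3.1, E8.D7.2.1, E8.D5.5, E7.E6.D5, E7.D9.2, E6.D11.1, D15.2.1, D13.5; \B{27_3} E8.8.2; \B{35} E8.6.4; \B{36} E8.8.1.1, D10.8; \B{40} E8.D5.4.1, E7.D7.4, D13.4.1, D9.9; \B{48} E8.7.2.1; \B{51} 16.2; \B{52} D6.12; \B{60} E8.5.4.1, E7.E6.4.1, E7.9.2; \B{72} E7.8.3, D9.8.1; \B{88} D7.10.1; \B{91} 12.6; \B{99} 10.8.

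$N=4$. \B{36_3} E8.D6.2.2*, E7.E7.2.2*, E6.E6.D6*, D14.2.2*; \B{48_2} E6.D9.3, E6.D7.D5; \B{60_2} E6.D8.4; \B{72_3} E8.5.3.2, E7.E6.3.2, E6.D9.2.1, D11.5.2; \B{84} E8.6.2.1.1, E6.D6.6, D10.6.2; \B{99_3} E6.10.2; \B{100_5} E8.4.4.1.1*, D10.4.4*; \B{120} E8.4.3.2.1, E7.D5.4.2, E6.D7.4.1, E6.9.3, D11.4.2.1, D9.5.4, D7.9.2; \B{132} E6.10.1.1, D6.10.2; \B{168} E7.6.3.2, E6.D5.6.1, D9.6.2.1, D7.6.5, 13.3.2; \B{180} D6.8.4; \B{195} 12.4.2; \B{240} E6.7.4.1, 9.7.2; \B{280} D7.6.4.1, 9.6.3; \B{312} 12.3.2.1; \B{315} 8.6.4.

$N=8$. \B{63_3} E8.6.2.2, E6.E6.6; \B{144_2} D5.D5.8; \B{144_3} E7.7.2.2; \B{180_3} E6.D6.4.2; \B{240_2} E6.D5.4.3; \B{252_3} E7.6.2.2.1, 13.2.2.1; \B{275_5} 10.4.4; \B{315_3} E6.6.4.2; \B{420} E6.6.4.1.1, D6.6.4.2; \B{660} 10.4.2.1.1; \B{840} D5.6.4.2.1, 6.5.4.3.

$N=16$. \B{144_6} E8.3.3.2.2*, E6.E6.3.3*, D7.D7.2.2*, D11.3.2.2; \B{252_6} D8.6.2.2; \B{360_3} E7.4.3.2.2, D9.4.2.2.1, D5.9.2.2; \B{400_{10}} D5.D5.4.4*; \B{468_3} 12.2.2.1.1; \B{528_2} 10.3.3.2; \B{600_5} E6.4.4.3.1, D7.4.4.2.1, D5.5.4.4; \B{792_3} 10.3.2.2.1; \B{900_5} 8.4.4.1.1; \B{1008_3} 7.6.2.2.1.

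$N=32$. \B{900_{15}} D6.4.4.2.2*; \B{1008_6} D5.6.3.2.2; \B{1680_2} 6.4.3.3.2; \B{2100_5} 6.4.4.2.1.1; \B{2520_3} 6.4.3.2.2.1.

$N=128$. \B{3600_{30}} 4.4.3.3.2.2*.

\medskip
\textbf{The group $A=\Z/2$ (73 types).}

$N=1$. \B{3} D16.2; \B{4} E7.E7.D4, E7.D10.1, D16.1.1, D12.D6; \B{8} E7.E7.3.1, E7.D6.D5, D14.3.1, D12.D5.1, D10.D7.1; \B{12} E7.D8.2.1, D14.2.1.1, D10.D6.2.

$N=2$. \B{12_2} E7.D6.5; \B{15} E7.9.2; \B{16_2} E7.D7.3.1, D8.D5.D5*; \B{20} E7.9.1.1, D12.4.1.1, D8.9.1; \B{24} E7.D6.3.2, E7.D5.5.1, D12.3.2.1, D10.D5.2.1, D10.5.3, D7.D6.5, D6.11.1, 15.2.1; \B{35} 13.4.1; \B{40} D10.4.3.1, D7.9.1.1, D6.9.3; \B{48} E7.7.2.1.1, D8.7.2.1; \B{60} D8.5.4.1.

$N=4$. \B{32_2} D9.7.1.1, D6.D5.7; \B{36_3} D12.2.2.1.1*, D8.5.5*, D5.11.2; \B{48_2} E7.5.3.3, D9.5.3.1, D7.D5.5.1; \B{60_2} E7.5.4.1.1; \B{72_3} E7.5.3.2.1, D6.D5.5.2, 11.5.1.1; \B{75_5} 9.5.4; \B{84} 13.2.1.1.1; \B{120} D6.5.4.3, D5.9.2.1.1, 11.4.1.1.1; \B{240} 7.5.4.1.1.

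$N=8$. \B{63_3} 13.2.2.1; \B{80_2} E7.4.3.3.1; \B{96_2} D7.7.2.1.1, D6.7.3.2; \B{144_3} D6.7.2.2.1; \B{160_2} D5.7.4.1.1; \B{180_3} 9.5.2.1.1; \B{240_2} D5.5.4.3.1, 9.3.3.2.1.

$N=12$. \B{140_2} 9.6.1.1.1.

$N=16$. \B{144_6} D8.3.3.2.2*, 7.7.2.2*, D5.5.5.3; \B{252_6} 6.5.5.1.1; \B{336_2} 6.5.3.3.1; \B{360_3} 9.3.2.2.1.1, 5.5.4.3.1; \B{480_2} 7.4.3.2.1.1.

$N=24$. \B{300_{10}} 9.4.2.1.1.1.

$N=32$. \B{720_6} 5.4.3.3.2.1.

\medskip
\textbf{The group $A=\Z/3$ (18 types).}

$N=1$. \B{3} E6.E6.E6; \B{4} 17.1; \B{8} E6.11.1; \B{12} E6.E6.5.1.

$N=2$. \B{15} 14.2.2; \B{20} 14.2.1.1; \B{24} 11.5.2; \B{27_3} E6.8.2.2; \B{36} E6.8.2.1.1, 8.8.1.1; \B{72} 8.5.3.2.

$N=4$. \B{36_3} E6.5.5.2; \B{48_2} 11.3.2.2; \B{72_3} E6.5.3.2.2, 11.2.2.2.1.

$N=8$. \B{180_3} 5.5.4.2.2.

$N=12$. \B{135_3} 8.4.2.2.2; \B{216_3} 8.3.2.2.2.1.

}

\begin{thebibliography}{99}

\bibitem{AD} A.~Akyol and A.~Degtyarev. Geography of irreducible plane sextics. \emph{Proc. Lond. Math. Soc. (3)}, 111:1307--1337, 2015.

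\bibitem{ATZ} E.~Artal Bartolo, H.~Tokunaga and D.-Q.~Zhang. Miranda--Persson's problem on extremal elliptic $K3$ surfaces. \emph{Pacific J. Math.}, 202:37--72, 2002. arXiv:math/9809065.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven. \emph{Compact complex surfaces}. Springer, second edition, 2004.

\bibitem{BV} S.~Brandhorst and D.~C.~Veniani. Hensel lifting algorithms for quadratic forms. arXiv:2303.11981.

\bibitem{CP} D.~A.~Cox and W.~R.~Parry. Torsion in elliptic curves over $k(t)$. \emph{Compositio Math.}, 41:337--354, 1980.

\bibitem{GA} \c{C}.~G\"une\c{s} Akta\c{s}. Classification of projective models of $K3$-surfaces. arXiv:2610.16408.

\bibitem{LP} M.~L\"onne and M.~Penegini. On elliptic $K3$ surfaces and dessins d'enfants. arXiv:2312.13916.

\bibitem{MM} R.~Miranda and D.~R.~Morrison. \emph{Embeddings of integral quadratic forms}. Electronic manuscript, 2009.

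\bibitem{Ni} V.~V.~Nikulin. Integral symmetric bilinear forms and some of their applications. \emph{Math. USSR-Izv.}, 14:103--167, 1980.

\bibitem{OM} O.~T.~O'Meara. \emph{Introduction to quadratic forms}. Springer, 1963.

\bibitem{Sc} M.~Sch\"utt. $K3$ surfaces with Picard rank $20$. \emph{Algebra Number Theory}, 4:335--356, 2010.

\bibitem{SS} M.~Sch\"utt and T.~Shioda. Elliptic surfaces. \emph{Adv. Stud. Pure Math.}, 60:51--160, 2010.

\bibitem{S1} I.~Shimada. On elliptic $K3$ surfaces. \emph{Michigan Math. J.}, 47:423--446, 2000. arXiv:math/0505140.

\bibitem{S2} I.~Shimada. Connected components of the moduli of elliptic $K3$ surfaces. arXiv:1610.04706.

\bibitem{SZ} I.~Shimada and D.-Q.~Zhang. Classification of extremal elliptic $K3$ surfaces and fundamental groups of open $K3$ surfaces. \emph{Nagoya Math. J.}, 161:23--54, 2001.

\bibitem{Va} D.~Valloni. Fields of definition of $K3$ surfaces with complex multiplication. arXiv:1907.01336.

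\end{thebibliography}

\end{document}
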